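\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\esc}{esc}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Bounded homomorphisms of group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for arbitrary locally compact groups $G$ and $H$, each bounded homomorphism $\Phi\colon L^1(G)\to M(H)$ comes from a sum of at most $\Vert\Phi\Vert^2$ translations with tight coefficients. If $H$ is a Lie group or an almost connected group, then these translations are given by quasi-homomorphisms on subgroups of finite index. We deduce a classification, in terms of idempotents, of the bounded homomorphisms $\ell^1(G)\to L^1(H)$ for all $G$ and $H$. We also show that Cohen's homomorphism theorem holds for semisimple Lie groups without compact factors and fails for metabelian Lie groups.
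\end{abstract}

\maketitle

\section{Introduction}

Contractive maps between group algebras are well understood. Wendel~\cite{W} determined the contractive isomorphisms, Greenleaf~\cite{G} and Stokke~\cite{St} the contractive homomorphisms $L^1(G)\to M(H)$, and Alaminos, Extremera, Godoy and Villena~\cite{AEGV} the contractive Jordan isomorphisms. In each case the map is extended to $M(G)$, and contractivity forces the image of a point mass to live on a single coset of a compact subgroup. Our purpose is to find a substitute for this step for homomorphisms of arbitrary norm.

The \emph{homomorphism problem} asks for a description of all bounded homomorphisms $\Phi\colon L^1(G)\to M(H)$. Such a map is the integral of a bounded multiplicative map $\pi\colon G\to M(H)$. For abelian groups the problem was solved by Cohen~\cite{C}, whose theorem says that
\begin{equation}\label{cohen}
\pi(t)=\sum_{j=1}^n\chi_j(t)\,p_j\ast\delta_{\varphi_j(t)}\quad\forall t\in G,
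\end{equation}
where the $\chi_j$ are characters, the $p_j$ are orthogonal idempotents, and the $\varphi_j$ are homomorphisms modulo compact subgroups. For non-abelian groups there are results on isomorphisms of small norm~\cite{KW} and on positive homomorphisms~\cite{KSSY}, but the general problem is open (see~\cite{KSSY,Sp}). We know of no published structure theorem for non-abelian groups that is free of norm or positivity restrictions.

In Section~2 we prove such a theorem for all locally compact groups. We will show that
\begin{equation}\label{fact}
\pi(t)=\sum_{j=1}^n a_j(t)\ast\delta_{\theta_j(t)}\ast b_j\quad\forall t\in G,
\end{equation}
where $n\le\Vert\Phi\Vert^2$, the $\theta_j$ are maps from $G$ to $H$, the $b_j$ are fixed measures, and the measures $a_j(t)$ form a tight set. Consequently, if $L^1(G)$ is isomorphic to a closed subalgebra of $L^1(H)$, then $G$ embeds coarsely into a finite power of $H$. The proof uses two older ideas: the weak$^*$ limits of minimal norm in the proof of Cohen's idempotent theorem by It\^o and Amemiya~\cite{IA}, and concentration-compactness~\cite{Li}, in a form close to that of~\cite{MV}.

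Section~3 identifies the maps $\theta_j$ when $H$ is a Lie group modulo a compact normal subgroup, or when $\pi$ takes its values in $L^1(H)$. Then $\pi$ splits into at most $\Vert\Phi\Vert^2$ pieces, permuted by $G$, and each piece is governed by a quasi-homomorphism in the sense of Ulam. For discrete and for real algebraic targets, quasi-homomorphisms are described in~\cite{FK,DFHM}.

Section~4 reduces homomorphisms to idempotents, as Cohen did in the abelian case. The reduction applies to every $\Phi$ when $H$ is a SIN group, a semisimple Lie group or a simply connected Lie group. It also yields a necessary and sufficient description of the bounded homomorphisms $\ell^1(G)\to L^1(H)$, with no hypothesis on either group. If $H$ belongs to one of the three classes just listed and $G$ is, for instance, a connected semisimple Lie group without compact factors, then we obtain the exact analogue of~\eqref{cohen}: every bounded homomorphism is equivalent to a finite direct sum of positive homomorphisms cut down by idempotents.

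Section~5 shows that quasi-homomorphisms cannot be avoided. We construct a bounded homomorphism $\ell^1(\mathbb Z)\to L^1(\mathbb R\rtimes\mathbb Z^2)$ that follows a line of irrational slope, and we embed $L^1(\mathbb T)$ into the group algebra of the $ax+b$ group.

We do not settle the homomorphism problem in full. We do not classify idempotent measures, and our results have no real content when $H$ is compact. For an arbitrary $H$ and an arbitrary measure-valued $\pi$, we prove only~\eqref{fact}.

\section{Tight factorizations}

Let $H$ be a locally compact group. A subset of $H$ is \emph{bounded} if it is relatively compact. We write convolution as juxtaposition and regard $L^1(H)$ as an ideal of $M(H)=C_0(H)^*$. For a matrix $A$ over $M(H)$ we put $|A|=\sum|A_{ik}|$ and $\Vert A\Vert=|A|(H)$; this norm is submultiplicative. Transposition combined with the inversion of $H$ gives an isometric anti-multiplicative map $A\mapsto A^\vee$.

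A norm-bounded set of matrices is \emph{tight} if for each $\varepsilon>0$ there is a compact $C\subseteq H$ with $|A|(H\setminus C)<\varepsilon$ for all its members $A$. We use the following standard facts. Products of tight sets are tight. The product of a tight set with a fixed element of $L^1(H)$, on either side, is relatively norm compact. Convolution is separately weak$^*$ continuous, and $(\mu,h)\mapsto\mu\delta_h$ is jointly weak$^*$ continuous for $\mu$ in a ball. Finally, $\mu\delta_h\to0$ weak$^*$ as $h\to\infty$, uniformly for $\mu$ in a tight set.

A \emph{bounded representation} of a group $G$ over $H$ is a multiplicative map $\pi\colon G\to M_m(M(H))$ with $\Vert\pi\Vert=\sup_t\Vert\pi(t)\Vert<\infty$. The idempotent $\pi(e)$ need not be the identity. If $G$ is locally compact, then each bounded homomorphism $\Phi\colon L^1(G)\to M(H)$ has a strict-to-weak$^*$ continuous extension $\bar\Phi$ to $M(G)$, which is a homomorphism~\cite[Proposition~2.2]{St}. The map $\pi(t)=\bar\Phi(\delta_t)$ is a weak$^*$ continuous bounded representation, $\Vert\pi\Vert=\Vert\Phi\Vert$, and $\Phi(f)=\int_Gf(t)\pi(t)\,dt$.

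Fix a non-zero bounded representation $\pi$, and write $p=\pi(e)$ and $K=\Vert\pi\Vert$. Let $X=pM(H)^m$, a weak$^*$ closed space of columns. The \emph{orbit} of $x\in X$ is $\{x\delta_h:h\in H\}$. The norm
\[
\Vert x\Vert_\pi=\sup_{t\in G}\Vert\pi(t)x\Vert
\]
is weak$^*$ lower semicontinuous, invariant under $\pi(G)$, and constant on orbits. Further,
\begin{equation}\label{norms}
K^{-1}\Vert x\Vert\le\Vert\pi(t)x\Vert\le K\Vert x\Vert\quad\forall x\in X,\ \forall t\in G.
\end{equation}

Let $(x_s)$ be a bounded family in $X$ and let $\U$ be an ultrafilter on its index set. A \emph{profile} of the family is a weak$^*$ limit $\lim_\U x_s\delta_{h_s}$ with $h_s\in H$. We put
\[
\esc(x_s)=\inf\bigl\{\lim\nolimits_\U|x_s|(H\setminus C):C\subseteq H\text{ compact}\bigr\}.
\]

\begin{lemma}\label{profiles}
With the above notation, the following assertions hold.
\begin{enumerate}
\item[\rm(i)] If $y_1,\dots,y_k$ are profiles in distinct orbits, then $\sum_l\Vert y_l\Vert\le\lim_\U\Vert x_s\Vert$.
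\item[\rm(ii)] If $y=\lim_\U x_s\delta_{h_s}$, then $\Vert y\Vert_\pi+K^{-1}\esc(x_s\delta_{h_s})\le\lim_\U\Vert x_s\Vert_\pi$.
\item[\rm(iii)] If moreover $\esc(x_s\delta_{h_s})=0$, then each non-zero profile lies in the orbit of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h_s^{-1}h_s'$ converges along $\U$, then $(h_s)$ and $(h_s')$ give profiles in the same orbit. Otherwise, for each compact $C$, the sets $Ch_s^{-1}$ and $C(h_s')^{-1}$ are disjoint for $\U$-most $s$. Testing against functions with compact support gives (i) and (iii).

For (ii) we may assume that $h_s=e$. The same test functions show that $\Vert\lim_\U z_s\Vert+\esc(z_s)\le\lim_\U\Vert z_s\Vert$ for each bounded family $(z_s)$. We also have $\esc(Az_s)\le\Vert A\Vert\esc(z_s)$, first for compactly supported $A$ and then for all $A$ by approximation. Hence $\esc(x_s)\le K\esc(\pi(t)x_s)$, and
\[
\Vert\pi(t)y\Vert+K^{-1}\esc(x_s)\le\lim_\U\Vert\pi(t)x_s\Vert\le\lim_\U\Vert x_s\Vert_\pi\quad\forall t\in G.\qedhere
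\]
\end{proof}

\begin{theorem}\label{tight}
Let $G$ be a group, let $H$ be a locally compact group, and let $\pi$ be a non-zero bounded representation of $G$ over $H$. Then there exist $n\le\Vert\pi\Vert^2$, non-zero columns $\eta_1,\dots,\eta_n\in X$, rows $b_1,\dots,b_n$ over $M(H)$, and maps $\theta_1,\dots,\theta_n\colon G\to H$ such that
\begin{itemize}
\item $\pi(e)=\sum_j\eta_jb_j$, and
\item the columns $a_j(s)=\pi(s)\eta_j\delta_{\theta_j(s)^{-1}}$ form a tight set whose weak$^*$ closure does not contain $0$.
\end{itemize}
In particular, \eqref{fact} holds.
\end{theorem}

\begin{proof}
The set $B=\{x\in X:\Vert x\Vert_\pi\le K\}$ is weak$^*$ compact, and $G$ acts on it by homeomorphisms. Hence $G$ acts on the compact Hausdorff space of non-empty closed subsets of $B$ with the Vietoris topology. For such a subset $S$ and an ultrafilter $\U$ on $G$, the limit $\U S=\lim_\U\pi(s)S$ is the closure of
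\begin{equation}\label{selections}
\bigl\{\lim\nolimits_\U\pi(s)x_s:x_s\in S\bigr\}.
\end{equation}

Call $S\subseteq B$ \emph{sparse} if it contains $0$, is a union of orbits, and has finite \emph{mass}, by which we mean the sum of the norms of its orbits. For each $\varepsilon>0$, a sparse set consists of finitely many orbits and elements of norm at most $\varepsilon$. Since an orbit together with $0$ is compact, sparse sets are closed.

Suppose that $S$ is sparse. If a limit in~\eqref{selections} is non-zero, then $x_s$ lies in a single orbit for $\U$-most $s$. Thus~\eqref{selections} is the set of all profiles of the families $(\pi(s)x)_{s\in G}$ with $x\in S$. By Lemma~\ref{profiles}(i) this set is sparse, and so it equals $\U S$.

Let $S_0$ consist of $0$ and the orbits of the columns of $p$. The closure of $\{\pi(s)S_0:s\in G\}$ consists of the sets $\U S_0$, which are sparse with mass at most $\lim_\U\Vert\pi(s)\Vert\le K$. We fix a member $S$ of a minimal non-empty closed invariant subset of this closure.

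We first show that $S$ generates $X$. Let $\phi\in C_0(H)^m$, and let $\Vert\phi\Vert_X$ be its norm as a functional on $(X,\Vert\cdot\Vert)$. Each $x\in X$ equals $\pi(s)(\pi(s^{-1})x)$. It is therefore a weak$^*$ integral of right translates of the columns of $\pi(s)$ against a measure of norm at most $K\Vert x\Vert$. Hence $\Vert\phi\Vert_X\le K\max_{\pi(s)S_0}|\phi|$ for each $s$, and passing to the limit gives
\[
\Vert\phi\Vert_X\le K\max_{y\in S}|\langle y,\phi\rangle|.
\]
If $\Vert\phi\Vert_X\ne0$, then each $y$ attaining the maximum has $\Vert y\Vert\ge1/K$. Let $\eta_1,\dots,\eta_n$ represent the orbits in $S$ of norm at least $1/K$, so that $n\le K^2$. The set
\[
\Bigl\{\sum\nolimits_j\eta_j\mu_j:\mu_j\in M(H),\ \sum\nolimits_j\Vert\mu_j\Vert\le K\Bigr\}
\]
is weak$^*$ compact and absolutely convex, and by the Hahn--Banach theorem it contains the unit ball of $X$. This gives the rows $b_j$.

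We next claim that, for each non-zero $x\in S$ and each ultrafilter $\U$ on $G$,
\begin{equation}\label{cohesive}
(\pi(s)x)_{s\in G}\text{ has a profile $y$ with }\Vert y\Vert_\pi=\Vert x\Vert_\pi.
\end{equation}
For a sparse set $R$ and $r>0$, let $c_R(r)$ be the number of orbits in $R$ on which $\Vert\cdot\Vert_\pi$ equals $r$. If $c_R\ne c_{R'}$, then there is a largest $r$ at which they differ, and we write $c_R\prec c_{R'}$ if $c_R(r)<c_{R'}(r)$. This is a strict total order.

Fix $R$ and $\U$. If $x\in R$ satisfies~\eqref{cohesive}, then its non-zero profiles form a single orbit, by Lemma~\ref{profiles}(ii) and (iii). If it does not, then all its profiles $y$ have $\Vert y\Vert_\pi<\Vert x\Vert_\pi$. So if~\eqref{cohesive} holds for all non-zero $x\in R$, then $c_{\U R}\le c_R$ pointwise. Otherwise, let $r$ be the largest value of $\Vert x\Vert_\pi$ among those $x\in R$ for which it fails. Then $c_{\U R}\le c_R$ on $(r,\infty)$ and $c_{\U R}(r)<c_R(r)$. Thus $c_{\U R}\preceq c_R$ always, and the inequality is strict if~\eqref{cohesive} fails somewhere. By minimality, $S=\mathcal V(\U S)$ for some ultrafilter $\mathcal V$. Hence $c_S\preceq c_{\U S}$, and the claim follows.

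It remains to define $\theta_j$. By~\eqref{cohesive} and Lemma~\ref{profiles}(ii), for each $\U$ there are $h_s\in H$ with
\begin{equation}\label{noescape}
\esc(\pi(s)\eta_j\delta_{h_s})=0,\qquad\lim_\U\pi(s)\eta_j\delta_{h_s}\ne0.
\end{equation}
Given $\varepsilon>0$, consider the sets
\[
\bigl\{s\in G:|\pi(s)\eta_j|(H\setminus Ch)\ge\varepsilon\ \ \forall h\in H\bigr\},\qquad C\subseteq H\text{ compact}.
\]
They decrease as $C$ grows, and by~\eqref{noescape} no ultrafilter contains them all. So one of them, say that of $C_\varepsilon$, is empty. Put $\varepsilon_0=\Vert\eta_j\Vert/(2K)$ and choose $\theta_j(s)$ with $|\pi(s)\eta_j|(H\setminus C_{\varepsilon_0}\theta_j(s))<\varepsilon_0$. If $\varepsilon<\varepsilon_0$ and $|\pi(s)\eta_j|(H\setminus C_\varepsilon h)<\varepsilon$, then $C_\varepsilon h$ meets $C_{\varepsilon_0}\theta_j(s)$ by~\eqref{norms}. Hence
\[
|a_j(s)|\bigl(H\setminus C_\varepsilon C_\varepsilon^{-1}C_{\varepsilon_0}\bigr)<\varepsilon\quad\forall s\in G,
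\]
which proves tightness. Finally, $\lim_\U a_j(s)\delta_{\theta_j(s)h_s}\ne0$ by~\eqref{noescape}. Tightness forces $\theta_j(s)h_s$ to converge along $\U$, and therefore $\lim_\U a_j(s)\ne0$.
\end{proof}

We can apply the theorem to $s\mapsto\pi(s^{-1})^\vee$ as well. This yields finitely many non-zero rows $\zeta_k=\zeta_kp$, columns $c_k$, and maps $\vartheta_k\colon G\to H$ such that
\begin{equation}\label{mirror}
p=\sum\nolimits_kc_k\zeta_k,\qquad\bigl\{\delta_{\vartheta_k(s)}\zeta_k\pi(s^{-1}):s\in G\bigr\}\text{ is tight}.
\end{equation}

\begin{theorem}\label{coarse}
Let $G$ and $H$ be locally compact groups, and let $\Phi\colon L^1(G)\to L^1(H)$ be an injective bounded homomorphism with closed range. Then there exist $n\le\Vert\Phi\Vert^2$ and a coarse embedding $\theta\colon G\to H^n$. That is, for each $E\subseteq G\times G$, the set $\{st^{-1}:(s,t)\in E\}$ is bounded if and only if $\{\theta(s)\theta(t)^{-1}:(s,t)\in E\}$ is bounded.
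\end{theorem}

\begin{proof}
Take $\theta=(\theta_1,\dots,\theta_n)$. With $r=st^{-1}$ and $d_j=\theta_j(s)\theta_j(t)^{-1}$ we have
\[
\pi(r)a_j(t)=a_j(s)\delta_{d_j}.
\]
It suffices to show that, along any ultrafilter on $G\times G$, the element $r$ converges if and only if all the $d_j$ do.

Suppose that $r\to r_0$ and $d_j\to\infty$, and let $a=\lim a_j(t)\in X\setminus\{0\}$. Multiplying the above identity on the left by $\Phi(f)$ and taking weak$^*$ limits gives $\Phi(f\delta_{r_0})a=0$ for all $f\in L^1(G)$. Hence $a=pa=0$, a contradiction.

Suppose now that all the $d_j$ converge. Assume that $u=\vartheta_k(r^{-1})\to\infty$ for some $k$. The measures $\zeta_k\pi(r)a_j(t)$ eventually lie in a tight set, and by~\eqref{mirror} so do their left translates by $u$. They must then tend to $0$ in norm. Since $p=\sum_ja_j(t)\delta_{\theta_j(t)}b_j\pi(t^{-1})$, we get $\Vert\zeta_k\pi(r)\Vert\to0$, although $\Vert\zeta_k\pi(r)\Vert\ge\Vert\zeta_k\Vert/K$. So every $\vartheta_k(r^{-1})$ converges, and $\pi(r)=\sum_kc_k\zeta_k\pi(r)$ eventually lies in a tight set. Thus $\Phi(f\delta_r)=\Phi(f)\pi(r)$ converges in norm for each $f$, and hence so does $f\delta_r$. This rules out $r\to\infty$.
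\end{proof}

\section{Decomposition along quasi-homomorphisms}

Two bounded representations $\pi$ and $\sigma$ are \emph{equivalent} if there are matrices $A$ and $B$ over $M(H)$ with $\sigma(t)=A\pi(t)B$ and $\pi(t)=B\sigma(t)A$ for all $t$. If $\sigma$ is defined on a subgroup of finite index with left transversal $(r_i)$, we extend it by zero and call $t\mapsto(\sigma(r_i^{-1}tr_k))_{i,k}$ the \emph{induced} representation.

A bounded representation $\sigma\colon G\to M_m(M(H))$ is \emph{elementary} if there are a closed subgroup $N$ of $H$ and a map $\varphi\colon G\to H$ such that
\begin{enumerate}
\item[(E1)] each $\varphi(t)$ normalizes $N$, and $\bigcup_t\varphi(t)C\varphi(t)^{-1}$ is bounded for each compact $C\subseteq N$;
\item[(E2)] $\{\varphi(s)\varphi(t)\varphi(st)^{-1}:s,t\in G\}$ is a bounded subset of $N$;
\item[(E3)] $\{\sigma(t)\delta_{\varphi(t)^{-1}}:t\in G\}$ is a tight subset of $M_m(M(N))$.
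\end{enumerate}
By (E2), $\varphi$ is a quasi-homomorphism, and it is a homomorphism modulo $N$.

Lie groups may have any number of components. We say that $H$ is \emph{compact-by-Lie} if its quotient by some compact normal subgroup is a Lie group. This covers almost connected groups, by the Gleason--Yamabe theorem, and SIN groups~\cite{GM}. A Lie group has \emph{no central circles} if the centre of its identity component contains no copy of $\mathbb T$. Semisimple and simply connected Lie groups have this property.

\begin{lemma}\label{exp}
Let $H$ be a Lie group with no central circles, fix a norm on its Lie algebra $\mathfrak h$, and let $C\subseteq H$ be compact. Then the set
\[
\bigl\{\Ad(x)Y:x\in H,\ Y\in\mathfrak h,\ \Vert\ad Y\Vert\le1,\ x\exp(Y)x^{-1}\in C\bigr\}
\]
is bounded in $\mathfrak h$.
\end{lemma}

\begin{proof}
Let $Z$ belong to this set. Then $\exp Z\in C$ and the spectrum of $\ad Z$ lies in the closed unit disc $\bar{\mathbb D}$, so that $\ad Z=\log\Ad(\exp Z)$. The principal logarithm is continuous on the compact set of those elements of $\Ad(C)$ with spectrum in $\exp\bar{\mathbb D}$. Hence $\ad Z$ is bounded, and $Z=Z_1+Z_2$ with $Z_1$ bounded and $Z_2$ in the centre $\mathfrak z$ of $\mathfrak h$. Now $\exp Z_2=\exp(-Z_1)\exp Z$ is bounded. By hypothesis, $\exp$ maps $\mathfrak z$ homeomorphically onto a closed subgroup, and so $Z_2$ is bounded.
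\end{proof}

For a map $\vartheta\colon G\to H$, let $N_\vartheta$ be the subgroup of those $h\in H$ for which $\{\vartheta(s)h\vartheta(s)^{-1}:s\in G\}$ is bounded.

\begin{lemma}\label{helly}
Let $\vartheta\colon G\to H$ be a map. Suppose that $H$ is compact-by-Lie, or that $\bigcup_s\vartheta(s)U\vartheta(s)^{-1}$ is bounded for some neighbourhood $U$ of $e$.
\begin{enumerate}
\item[\rm(i)] The subgroup $N_\vartheta$ is closed, and $\bigcup_s\vartheta(s)C\vartheta(s)^{-1}$ is bounded for each compact $C\subseteq N_\vartheta$.
\item[\rm(ii)] For each tight set $\mathcal T\subseteq M(H)$ and each $\varepsilon>0$ there is a compact $D\subseteq H$ with the following property. If $\mu\in M(H)$ and $\psi\colon G\to H$ satisfy $\delta_{\vartheta(s)}\mu\delta_{\psi(s)^{-1}}\in\mathcal T$ for all $s$, then each Borel set $E$ with $|\mu|(E)\ge\varepsilon$ contains a point $u$ such that
\[
\vartheta(s)u\psi(s)^{-1}\in D\quad\forall s\in G.
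\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (ii) we may assume that $\mu$ is positive and, after halving $\varepsilon$, that $E$ is compact. Both assertions then lift from a quotient by a compact normal subgroup. Under the first hypothesis we can thus pass to a Lie group, and then divide repeatedly by the maximal central torus of the identity component. So we assume in this case that $H$ is a Lie group of dimension $d$ with no central circles. We put $U=\exp W$, where $W$ is a small open ball about $0$ on which $\exp$ is a chart and $\Vert\ad Y\Vert\le1$. Under the second hypothesis we put $d=0$.

(i) In the Lie case, let $\mathfrak n$ be the subspace of those $Y$ with $\sup_s\Vert\Ad(\vartheta(s))Y\Vert<\infty$. Lemma~\ref{exp} gives $N_\vartheta\cap U=\exp(\mathfrak n\cap W)$. In both cases, therefore, $N_\vartheta\cap U$ is closed in $U$ and its conjugates by the $\vartheta(s)$ have bounded union. This proves (i), since a locally closed subgroup is closed and each compact subset of $N_\vartheta$ is covered by finitely many translates of $N_\vartheta\cap U$.

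(ii) Taking $s=e$, we find a compact $C_1$ with $\mu(E\cap C_1\psi(e))\ge\varepsilon/2$. Covering $C_1$ by right translates of a small neighbourhood of $e$, we obtain a Borel set $E'\subseteq E$ with $E'(E')^{-1}\subseteq U$ and $\mu(E')\ge\varepsilon'>0$. Let $\nu$ be the normalized restriction of $\mu$ to $E'$. By tightness there is a compact $C$ such that the sets
\[
E_s=\{u\in E':\vartheta(s)u\psi(s)^{-1}\in C\}
\]
satisfy $\nu(E_s)>1-(d+1)^{-2}$ for all $s$. Here $C_1$, $\varepsilon'$ and $C$ do not depend on $\mu$, $\psi$ or $E$. For $u\in E'$ and $v\in E_s$ we have
\begin{equation}\label{uv}
\vartheta(s)u\psi(s)^{-1}\in\vartheta(s)uv^{-1}\vartheta(s)^{-1}C.
\end{equation}
Under the second hypothesis, any $u\in E'$ therefore has the required property.

In the Lie case, take independent random points $v,u_0,\dots,u_d$ with law $\nu$, and let $Y_i=\log(u_iv^{-1})\in W$. These $d+1$ vectors are linearly dependent, so one of them is a combination of the others with coefficients in $[-1,1]$. By symmetry, $Y_0$ has this property with probability at least $1/(d+1)$. By Fubini's theorem, we can fix $u_0=u\in E'$ so that this probability is still at least $1/(d+1)$.

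Let $s\in G$. The probability that one of $v,u_1,\dots,u_d$ lies outside $E_s$ is less than $1/(d+1)$. So there are $v,u_1,\dots,u_d\in E_s$ for which $Y_0$ is such a combination. For $i\ge1$ we have $\vartheta(s)\exp(Y_i)\vartheta(s)^{-1}\in CC^{-1}$, and Lemma~\ref{exp} gives $\Vert\Ad(\vartheta(s))Y_i\Vert\le R$, where $R$ depends only on $C$. Thus $\Vert\Ad(\vartheta(s))Y_0\Vert\le dR$. By~\eqref{uv}, we can take $D=\{\exp Y:\Vert Y\Vert\le dR\}\,C$.
\end{proof}

\begin{theorem}\label{pieces}
Let $\pi$ be a non-zero bounded representation of a group $G$ over a locally compact group $H$. Suppose that $H$ is compact-by-Lie, or that $\pi(e)$ has entries in $L^1(H)$. Then there exist $r\le\Vert\pi\Vert^2$, mutually orthogonal non-zero idempotents $p_1,\dots,p_r$ with sum $\pi(e)$, and an action of $G$ on $\{1,\dots,r\}$ such that
\begin{itemize}
\item $\pi(t)p_i=p_{ti}\pi(t)$ for all $t$ and $i$, and
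\item the representation $t\mapsto p_i\pi(t)$ of the stabilizer $G_i$ of $i$ is equivalent to an elementary one.
\end{itemize}
In particular, $\pi$ is equivalent to a finite direct sum of representations induced from elementary representations of subgroups of finite index. If $\pi$ is weak$^*$ continuous, then these subgroups are open.
\end{theorem}

\begin{proof}
We use the notation of Theorem~\ref{tight} and~\eqref{mirror}.

We first check that Lemma~\ref{helly} applies to $\vartheta_k$ when $p$ has entries in $L^1(H)$. In that case so does $\zeta_k$. Hence the rows $z_s=\zeta_k\pi(s^{-1})$, which have norm at least $\kappa=\Vert\zeta_k\Vert/K$, satisfy $\Vert\delta_vz_s-z_s\Vert<\kappa/2$ for all $s$ and all $v$ in some neighbourhood $U$ of $e$. Choose a compact $C$ with $|z_s|(H\setminus\vartheta_k(s)^{-1}C)<\kappa/4$ for all $s$. For $v\in U$, the sets $v\vartheta_k(s)^{-1}C$ and $\vartheta_k(s)^{-1}C$ must meet. Thus $\vartheta_k(s)U\vartheta_k(s)^{-1}\subseteq CC^{-1}$.

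Put $w_{kj}(t)=\zeta_k\pi(t)\eta_j\in M(H)$. Since $\pi(t)=\pi(s^{-1})\pi(st)$, the set
\begin{equation}\label{T}
\bigl\{\delta_{\vartheta_k(s)}w_{kj}(t)\delta_{\theta_j(st)^{-1}}:s,t\in G\bigr\}\text{ is tight}.
\end{equation}
Since $\pi(t)\eta_j=\sum_kc_kw_{kj}(t)$, there is $\varepsilon>0$ with
\begin{equation}\label{lower}
\max\nolimits_k\Vert w_{kj}(t)\Vert\ge\varepsilon\quad\forall t\in G,\ \forall j.
\end{equation}
Likewise, $\zeta_k=\sum_jw_{kj}(e)b_j$ shows that for each $k$ some $w_{kj}(e)$ is non-zero.

Identify two maps $\psi,\psi'\colon G\to H$ if $\{\psi'(s)\psi(s)^{-1}:s\in G\}$ is bounded, and write $[\psi]$ for the class of $\psi$. The group $G\times H$ acts on classes by
\[
(t,h)[\psi]=[s\mapsto\psi(st)h^{-1}],
\]
and the stabilizer of $[\psi]$ in $H$ is $N_\psi$. The set
\[
E_{kj}(t)=\bigl\{u\in H:(t,u)[\theta_j]=[\vartheta_k]\bigr\}
\]
is empty or a coset of the closed subgroup $N_{\vartheta_k}$. By~\eqref{T} and Lemma~\ref{helly}(ii), applied to the complement of this set, $w_{kj}(t)$ is concentrated on $E_{kj}(t)$. The non-vanishing properties above now show that the $[\theta_j]$ and the $[\vartheta_k]$ generate the same $H$-orbits, and that $G$ permutes these orbits. Let $[\psi_1],\dots,[\psi_r]$ represent them, with $\psi_i(e)=e$. Then $r\le n\le K^2$, and $G$ acts on $\{1,\dots,r\}$.

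We may replace $(\eta_j,b_j,\theta_j)$ by $(\eta_j\delta_h,\delta_{h^{-1}}b_j,\theta_jh)$ and $(\zeta_k,c_k,\vartheta_k)$ by $(\delta_{h^{-1}}\zeta_k,c_k\delta_h,\vartheta_kh)$, and we may change each map within its class. All the preceding properties are preserved, including the hypothesis of Lemma~\ref{helly}. So we assume that each $\theta_j$ and each $\vartheta_k$ is one of the $\psi_i$.

Let $\eta$ be the matrix with columns $\eta_j$, and let $\eta^{(i)}$ be the block of those columns with $\theta_j=\psi_i$. Define $\zeta$, $\zeta^{(i)}$, $b$ and $c$ similarly, so that $\eta b=c\zeta=p$. We have shown that
\begin{equation}\label{blocks}
\zeta^{(l)}\pi(t)\eta^{(i)}=0\quad\text{unless }l=ti.
\end{equation}
In particular, $w=\zeta\eta$ is block diagonal, and its $i$th block $w_i$ is a non-zero matrix over $M(N_{\psi_i})$. We have $cw=\eta$ and $wb=\zeta$, whence $w(bc)w=w$. Let $v_i$ be the restriction to $N_{\psi_i}$ of the $i$th diagonal block of $bc$. Restriction to a closed subgroup is a bimodule map over its measure algebra, so $w_iv_iw_i=w_i$. With $v=\bigoplus v_i$, this gives
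\[
\eta v\zeta=cwvwb=cwb=p.
\]

Put $A_i=\zeta^{(i)}$, $B_i=\eta^{(i)}v_i$ and $p_i=B_iA_i$. Then $\sum p_i=p$ and $pp_i=p_ip=p_i$. By~\eqref{blocks}, $p_l\pi(t)p_i=0$ unless $l=ti$. Hence the $p_i$ are orthogonal idempotents and $\pi(t)p_i=p_{ti}\pi(t)$. Further, $A_ip_i=A_i$, so $p_i\ne0$. It follows that $\sigma(t)=A_i\pi(t)B_i$ is a representation of $G_i$ equivalent to $p_i\pi$.

We now show that $\sigma$ is elementary. Write $\psi=\psi_i$ and $N=N_\psi$. By~\eqref{T}, \eqref{lower} and Lemma~\ref{helly}(ii), there are a compact $D$ and a map $\varphi\colon G_i\to H$ such that
\[
\psi(s)\varphi(t)\in D\psi(st)\quad\forall s\in G,\ \forall t\in G_i.
\]
Thus $(t,\varphi(t))$ belongs to the stabilizer of $[\psi]$ in $G\times H$, which meets $H$ in $N$. So $\varphi(t)$ normalizes $N$, and $\varphi$ is multiplicative modulo $N$. Since $\varphi(t)\in D\psi(t)$, Lemma~\ref{helly}(i) gives (E1). Condition (E2) follows from
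\[
\varphi(s)\varphi(t)\in D\psi(s)\varphi(t)\subseteq D^2\psi(st)\subseteq D^2D^{-1}\varphi(st).
\]
For (E3), write
\[
\sigma(t)\delta_{\varphi(t)^{-1}}=\bigl(\zeta^{(i)}\pi(t)\eta^{(i)}\delta_{\varphi(t)^{-1}}\bigr)\bigl(\delta_{\varphi(t)}v_i\delta_{\varphi(t)^{-1}}\bigr).
\]
Both factors are concentrated on $N$. The first ranges over a tight set by~\eqref{T} with $s=e$, and so does the second by (E1).

Finally, if $(r_k)$ is a left transversal of $G_i$, then the row $(\pi(r_k)p_i)_k$ and the column $(p_i\pi(r_k^{-1}))_k$ give an equivalence between $\sum_{l\in Gi}p_l\pi$ and the representation induced from $p_i\pi$. The set $G_i=\{t:p_i\pi(t)p_i\ne0\}$ is open if $\pi$ is weak$^*$ continuous.
\end{proof}

\section{Reduction to idempotents}

A \emph{model} for a group $G$ and a locally compact group $H$ consists of
\begin{itemize}
\item a subgroup $L$ of $G\times H$ that projects onto $G$, with $N=L\cap H$ closed in $H$;
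\item a homomorphism $\rho$ from $L$ onto a dense subgroup of a locally compact group $\LL$, such that $\rho|_N$ is continuous and proper and $\LL/\rho(N)$ is compact;
\item an idempotent $q\in M_k(M(\LL))$.
\end{itemize}
The model is \emph{integrable} if $N$ is open in $H$ and $q$ has entries in $L^1(\LL)$. The group $L$ acts through $\rho$, by left translation, on the space of rows $L^1(\LL)^kq$.

Suppose that a bounded representation $\sigma$ satisfies $\sigma(t)\delta_{h^{-1}}\in M_m(M(N))$ for all $(t,h)\in L$. Then $L$ acts on $V_\sigma=\sigma(e)L^1(N)^m$ by
\begin{equation}\label{action}
(t,h)\cdot x=\sigma(t)x\delta_{h^{-1}}.
\end{equation}
We say that $\sigma$ is \emph{given by the model} if $V_\sigma$ is isomorphic to $L^1(\LL)^kq$ as a Banach $L$-module.

We will use Wendel's theorem~\cite{W} that a bounded operator on a group algebra which commutes with the translations on one side is convolution by a measure on the other side. It shows that an $L$-isomorphism $V_\sigma\to V_{\sigma'}$ and its inverse are convolutions by matrices over $M(N)$. Thus a model determines $\sigma$ up to equivalence.

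\begin{theorem}\label{model}
Let $\sigma$ be a non-zero elementary representation of $G$ over $H$.
\begin{enumerate}
\item[\rm(i)] If $H$ is a SIN group or a Lie group with no central circles, then $\sigma$ is given by a model.
\item[\rm(ii)] If $\sigma(e)$ has entries in $L^1(H)$, then $\sigma$ is given by an integrable model.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F=\{(t,\varphi(t)):t\in G\}$. By (E1) and (E2), $L=NF$ is a subgroup of $G\times H$ with $L\cap H=N$, and $F^{-1}\subseteq CF$ for some compact $C\subseteq N$. By (E3), $L$ acts on $V=V_\sigma$. In case (ii), the subgroup $N$ carries a non-zero absolutely continuous measure, and so it is open.

We claim that $F\cdot x$ is relatively compact for each $x\in V$. By (E1) and (E3), the columns $y_t=(t,\varphi(t))\cdot x$ form a tight set. In case (ii) the claim follows from $y_t=\sigma(e)y_t$. In case (i), the automorphisms $h\mapsto\varphi(t)^{-1}h\varphi(t)$ of $N$ are equicontinuous at $e$. For SIN groups this is immediate. For Lie groups, (E1), the inclusion $F^{-1}\subseteq CF$ and Lemma~\ref{exp} show that their differentials are uniformly bounded. Therefore
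\[
\Vert y_t\delta_h-y_t\Vert\le\Vert\sigma\Vert\,\Vert x\delta_{\varphi(t)^{-1}h\varphi(t)}-x\Vert\to0
\]
uniformly in $t$ as $h\to e$ in $N$. So $\{y_t\}$ is uniformly approximated by relatively compact sets $\{y_tg\}$ with $g\in L^1(N)$, and the claim is proved.

The group $L$ acts isometrically on $(V,\Vert\cdot\Vert_\sigma)$. Let $\rho$ be this action, and let $\LL$ be the closure of $\rho(L)$ in the topological group of surjective linear isometries with the strong operator topology. The sets $F\cdot x$ and $F^{-1}\cdot x$ are relatively compact for all $x$, so $\rho(F)$ has compact closure in $\LL$ by Tychonoff's theorem. For $x\ne0$, no net $x\delta_{h^{-1}}$ with $h\to\infty$ converges in norm. Hence the continuous map $\rho|_N$ is proper, and $\rho(N)$ is a closed, normal, locally compact subgroup of $\LL$. Since $\LL=\rho(N)\overline{\rho(F)}$, the quotient $Q=\LL/\rho(N)$ is compact. An extension of locally compact groups is locally compact~\cite[Theorem~5.25]{HR}, and hence so is $\LL$.

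We construct $q$ by averaging over $Q$. Let $N$ act on $L^1(N)^m$ by left translation. The maps $T_0x=x^\vee$ and $S_0g=\sigma(e)g^\vee$ are $N$-equivariant, and $S_0T_0$ is the identity of $V$. Define
\[
Tx=\int_Q\delta_y\,\rho_*\bigl(T_0(y^{-1}\cdot x)\bigr)\,d\dot y\in M(\LL)^m\quad\forall x\in V,
\]
where $d\dot y$ is normalized Haar measure. The integrand depends only on the coset $\dot y$ of $y$, is weak$^*$ continuous, and ranges over a tight set, because $y$ can be confined to a compact set. The map $T$ is bounded and $\LL$-equivariant. In particular $y\mapsto\delta_yTx$ is norm continuous, and so $Tx\in L^1(\LL)^m$.

Let $(e_\gamma)$ be probability densities on $N$ with supports shrinking to $e$. Let $v_{\gamma,i}\in V$ be the image under $S_0$ of the row with $e_\gamma$ in place $i$ and zeros elsewhere. Using the integrated action of $M(\LL)$ on $V$, put $S_\gamma\mu=\sum_i\mu_i\cdot v_{\gamma,i}$ for $\mu\in M(\LL)^m$. These maps are uniformly bounded and equivariant, and
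\[
S_\gamma(\nu\rho_*g)=\nu\cdot S_0(ge_\gamma)\to\nu\cdot S_0g\quad\forall\nu\in M(\LL),\ \forall g\in L^1(N)^m.
\]
The closed span of the rows $\nu\rho_*g$ contains $L^1(\LL)^m$, so $S=\lim S_\gamma$ exists there. Further,
\[
STx=\lim_\gamma\int_Qy\cdot S_0\bigl(T_0(y^{-1}\cdot x)e_\gamma\bigr)\,d\dot y=x\quad\forall x\in V.
\]
By Wendel's theorem, the idempotent operator $TS$ is right convolution by an idempotent $q\in M_m(M(\LL))$. Thus $T$ is an isomorphism from $V$ onto $L^1(\LL)^mq$. In case (ii), $v_{\gamma,i}$ converges in $V$ to the $i$th column $v_i$ of $\sigma(e)$, and the rows of $q$ are the $Tv_i\in L^1(\LL)^m$.
\end{proof}

\begin{theorem}\label{classification}
Let $G$ be a group and let $H$ be a locally compact group. Each integrable model gives a bounded representation with entries in $L^1(H)$. Up to equivalence, the bounded homomorphisms from $\ell^1(G)$ to matrix algebras over $L^1(H)$ are exactly the finite direct sums of representations induced from subgroups of finite index on which they are given by integrable models.
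\end{theorem}

\begin{proof}
By Theorems~\ref{pieces} and~\ref{model}(ii), only the first assertion needs proof. Let $V=L^1(\LL)^kq$, and let $v_1,\dots,v_k\in V$ be the rows of $q$, so that $x=\sum_ix_iv_i$ for each $x\in V$. Choose a neighbourhood $U$ of $e$ in $\LL$ with $\Vert\delta_uv_i-v_i\Vert\le1/2$ for all $u\in U$ and all $i$.

There are finitely many $y_l\in\LL$ and non-negative continuous functions $\beta_l$, with compact support in $y_lU$, such that
\[
\sum_l\int_N\beta_l(\rho(h)^{-1}y)\,dh=1\quad\forall y\in\LL.
\]
Indeed, by cocompactness we can make the left side positive everywhere. It is continuous by properness and left $\rho(N)$-invariant, so we can divide by it. Define bounded $N$-equivariant maps $T_{il}\colon V\to L^1(N)$ and $R\colon V\to V$ by
\[
(T_{il}x)(h)=\int_\LL\beta_l(\rho(h)^{-1}y)\,dx_i(y),\qquad Rx=\sum_{i,l}(T_{il}x)\cdot(\delta_{y_l}v_i).
\]
If $\rho(h)^{-1}y\in y_lU$, then $\Vert\delta_yv_i-\delta_{\rho(h)y_l}v_i\Vert\le1/2$. Hence $\Vert R-I\Vert\le1/2$, and
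\[
x=\sum_{i,l}(T_{il}x)\cdot R^{-1}(\delta_{y_l}v_i)\quad\forall x\in V.
\]
It follows that the matrix $p'$ with entries $T_{i'l'}R^{-1}(\delta_{y_l}v_i)\in L^1(N)$ is idempotent, and that $x\mapsto(T_{il}x)$ is an $N$-isomorphism of $V$ onto $L^1(N)^mp'$. With $p=(p')^\vee$, we thus obtain a uniformly bounded action of $L$ on $pL^1(N)^m$ in which $h\in N$ acts by $x\mapsto x\delta_{h^{-1}}$.

For $(t,h)\in L$, the operator $x\mapsto(t,h)\cdot(p\delta_{h^{-1}}x\delta_h)$ on $L^1(N)^m$ commutes with right translations. So it is left convolution by a matrix $A(t,h)$ over $M(N)$, whose norm is bounded independently of $(t,h)$. The matrix $\sigma(t)=A(t,h)\delta_h$ is characterized by
\[
\sigma(t)x\delta_{h^{-1}}=(t,h)\cdot(px)\quad\forall x\in L^1(N)^m.
\]
This identity shows that $\sigma(t)$ does not depend on $h$, that $\sigma$ is multiplicative with $\sigma(e)=p$, and that $\sigma$ is given by the model. Since $N$ is open, $\sigma(t)=p\sigma(t)$ has entries in $L^1(H)$.
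\end{proof}

Let $C$ be a compact subgroup of $H$, with normalized Haar measure $m_C$ and normalizer $\mathcal N(C)$. A continuous homomorphism $\varphi\colon G\to\mathcal N(C)/C$ defines the positive contractive representation $t\mapsto m_C\delta_{\varphi(t)}$. The next theorem gives conditions under which these are the only building blocks. By the argument of von Neumann and Wigner~\cite{NW}, its hypothesis on $G$ holds for connected semisimple Lie groups without compact factors and for $\mathrm{SL}_n(\mathbb Q_p)$.

\begin{theorem}\label{semisimple}
Let $G$ be a locally compact group with no non-trivial homomorphism, continuous or not, into a compact group. Let $H$ be a SIN group or a Lie group with no central circles, and let $\Phi\colon L^1(G)\to M(H)$ be a non-zero bounded homomorphism. Then the representation associated with $\Phi$ is equivalent to
\[
t\mapsto\bigoplus_{i=1}^rq_i\,m_{C_i}\delta_{\varphi_i(t)},
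\]
where $r\le\Vert\Phi\Vert^2$ and, for each $i$,
\begin{itemize}
\item $C_i$ is a compact subgroup of $H$,
\item $\varphi_i\colon G\to\mathcal N(C_i)/C_i$ is a continuous homomorphism, and
\item $q_i$ is an idempotent matrix over $M(H)$ commuting with every $m_{C_i}\delta_{\varphi_i(t)}$.
\end{itemize}
\end{theorem}

\begin{proof}
The group $G$ has no proper subgroups of finite index. By Theorem~\ref{pieces}, it suffices to treat a non-zero weak$^*$ continuous elementary representation $\sigma$. We use the model constructed in the proof of Theorem~\ref{model}.

The group $G\cong L/N$ has dense image in the compact group $Q$, so $Q$ is trivial. Hence $L=NL_0$, where $L_0=\ker\rho$. The subgroup $C=L_0\cap N$ is compact and normal in $L$, and $L_0/C$ is the graph of a homomorphism $\varphi_0\colon G\to\mathcal N(C)/C$. By~\eqref{action},
\begin{equation}\label{kernel}
\sigma(t)x=x\delta_h\quad\forall x\in V_\sigma,\ \forall(t,h)\in L_0.
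\end{equation}
The columns of $q_0=\sigma(e)$ are weak$^*$ limits of elements of $V_\sigma$, so $\sigma(t)=q_0\delta_h$. Taking $t=e$ gives $q_0=q_0m_C$, and thus $\sigma(t)=q_0m_C\delta_{\varphi_0(t)}$. Since $[L_0,N]\subseteq C$, the measure $m_C\delta_{\varphi_0(t)}$ commutes with $M(N)$, and hence with $q_0$.

Finally, suppose that $(t_\alpha,h_\alpha)\in L_0$ and $t_\alpha\to e$. By~\eqref{kernel}, $x\delta_{h_\alpha}\to x$ weak$^*$ for each $x\in V_\sigma$. So no subnet of $(h_\alpha)$ tends to infinity, and each cluster point $h$ satisfies $x\delta_h=x$ for all $x\in V_\sigma$. Such an $h$ lies in $N$, and then in $C$. This proves that $\varphi_0$ is continuous.
\end{proof}

\section{Exotic homomorphisms}

We say that a bounded representation $\pi\colon G\to M(H)$ is \emph{exotic} if on no subgroup of finite index can it be written in the form~\eqref{fact} with tight coefficients $a_j(t)$ and with each $\theta_j$ a lift of a homomorphism into $\mathcal N(C_j)/C_j$, for some compact subgroup $C_j$. An exotic representation has no expression like~\eqref{cohen}, even if one allows matrix coefficients of finite-dimensional unitary representations in place of characters and arbitrary fixed measures on both sides.

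The first construction adapts Rieffel's projections~\cite{R} to the $ax+b$ group, whose group algebra is known to contain idempotents~\cite{ET}. We write this group as $\mathbb R\rtimes\{d_y:y\in\mathbb R\}$, where $d_y$ acts as multiplication by $2^y$. For $\alpha$ irrational, let $H_\alpha=\mathbb R\rtimes\mathbb Z^2$, where $(l,k)$ acts as $d_{l+k\alpha}$. Neither group has a non-trivial compact subgroup.

\begin{theorem}\label{exotic}
The algebra $L^1(\mathbb T)$ is isomorphic to a closed subalgebra of the group algebra of the $ax+b$ group. For each irrational $\alpha$, there is an exotic bounded homomorphism $\ell^1(\mathbb Z)\to L^1(H_\alpha)$.
\end{theorem}

\begin{proof}
For a smooth function $w$ on $\mathbb R$ with compact support, let $[w]\in L^1(\mathbb R)$ have Fourier transform $w(\log_2\xi)$ for $\xi>0$ and $0$ for $\xi\le0$. As measures on the $ax+b$ group,
\[
[w][w']=[ww'],\qquad\delta_{d_y}[w]=[w(\cdot+y)]\delta_{d_y}.
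\]
Choose a smooth $u$ supported in $[-1,1]$ with $\sum_{l\in\mathbb Z}u(\cdot+l)^2=1$, and put
\[
\Pi(r)=\sum_{y\in r+\mathbb Z}[u]\delta_{d_y}[u]\quad\forall r\in\mathbb R/\mathbb Z.
\]
Only the terms with $|y|<2$ can be non-zero, so $\Vert\Pi(r)\Vert\le4\Vert[u]\Vert^2$. Clearly $\Pi(0)\ne0$, and
\[
\Pi(r)\Pi(r')=\sum_{z\in r+r'+\mathbb Z}\ \sum_{y\in r+\mathbb Z}\bigl[u\,u(\cdot+y)^2\bigr]\delta_{d_z}[u]=\Pi(r+r').
\]
Thus $\Pi$ is a bounded representation, and $\Vert\Pi(r)\Vert\ge1/\Vert\Pi\Vert$. For $f\in L^1(\mathbb R/\mathbb Z)$, the measure $\int_0^1f(r)\Pi(r)\,dr$ has density $f(y)\,[u\,u(\cdot+y)](b)$ with respect to $db\,dy$, and its norm is $\int_0^1|f(r)|\,\Vert\Pi(r)\Vert\,dr$. This proves the first assertion.

Now regard $\pi(k)=\Pi(k\alpha)$ as an element of $L^1(H_\alpha)$. It is supported over the points $(l,k)$ with $|l+k\alpha|<2$. Suppose that~\eqref{fact} holds on a non-zero subgroup of $\mathbb Z$, with tight coefficients and homomorphisms $\theta_j$. Since $\Vert\pi(k)\Vert$ is bounded below, there is a compact $C$ such that the support of $\pi(k)$ always meets $\bigcup_jC\theta_j(k)C$. The image of $\theta_j(k)$ in $\mathbb Z^2$ is $kv_j$ for some $v_j\in\mathbb Q^2$. Hence, for some $j$, the vectors $k(-\alpha,1)-kv_j$ remain bounded along an infinite set of integers $k$. This forces $\alpha\in\mathbb Q$, a contradiction.
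\end{proof}

The second construction realizes the bounded Euler class~\cite{Gh} of a circle action inside a measure algebra. It uses Thompson's group $T$, an infinite, finitely generated, simple group of orientation-preserving homeomorphisms of $\mathbb R/\mathbb Z$ that contains the rotation of order two~\cite{CFP}. Since finitely generated linear groups are residually finite, $T$ has no non-trivial homomorphism into a compact group. So the example shows that the restriction on $H$ in Theorem~\ref{semisimple} cannot be dropped.

\begin{theorem}\label{thompson}
There exist a compact-by-discrete group $H$ and an exotic homomorphism $\ell^1(T)\to M(H)$ of norm at most $4$.
\end{theorem}

\begin{proof}
Let $\tilde T$ be the discrete group of all lifts of elements of $T$ to homeomorphisms of $\mathbb R$, and let $H=(\mathbb Z/2\mathbb Z)^{\mathbb R}\rtimes\tilde T$. Let $e_x$ be the normalized Haar measure of the subgroup $(\mathbb Z/2\mathbb Z)^{[x,\infty)}$. Then $e_xe_y=e_{\min(x,y)}$, and $\delta_ge_x=e_{g(x)}\delta_g$ for $g\in\tilde T$. For an interval $J=[x,y)$, put $e_J=e_y-e_x$, with $e_\emptyset=0$. The map $J\mapsto e_J$ is finitely additive, and $e_Je_{J'}=e_{J\cap J'}$. With $I=[0,1)$, define
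\[
\pi(t)=\sum_{g\text{ lifts }t}e_I\delta_ge_I=\sum_{g\text{ lifts }t}e_{I\cap gI}\delta_g\quad\forall t\in T.
\]
At most two terms are non-zero, so $\Vert\pi(t)\Vert\le4$. As $g$ runs over the lifts of $s$, the intervals $gI$ partition $\mathbb R$. Therefore
\[
\pi(s)\pi(t)=\sum_{k\text{ lifts }st}\ \sum_{g\text{ lifts }s}e_{I\cap gI}\delta_ke_I=\pi(st).
\]
The measures $\pi(t)$ have norm at least $1/4$ and lie over disjoint subsets of $\tilde T$, so $\pi(T)$ is not tight.

On the other hand, $\tilde T$ is torsion-free. Hence compact subgroups of $H$ project trivially to $\tilde T$, and every homomorphism $T\to\tilde T$ is trivial. So any lift of a homomorphism $T\to\mathcal N(C)/C$ has bounded range, and~\eqref{fact} with such maps would make $\pi(T)$ tight. Since $T$ has no proper subgroups of finite index, $\pi$ is exotic.
\end{proof}

\end{document}
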